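\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title[Explicit non-conjugate tori in contactomorphism groups]
{Explicit non-conjugate tori in the contactomorphism groups of circle
bundles over Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lerman proved that the contactomorphism group of a pre-quantum circle
bundle over a Hirzebruch surface can contain arbitrarily many pairwise
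non-conjugate maximal tori. His proof depends on three classification
theorems. We give an elementary proof, with the same lower bounds, by
writing down the moment maps of all the tori on one fixed manifold.
Neither a classification theorem nor the stability theorems of Moser
and Gray are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the product of two spheres of integer areas $a\geq b>0$, and
let $P\to M$ be the pre-quantum circle bundle with its Boothby-Wang
contact structure \cite{BW}. Karshon \cite{K2} found that the
Hamiltonian group of $M$ has $\lceil a/b\rceil$ conjugacy classes of
maximal tori. Lerman \cite{L2} deduced that the contactomorphism group
of $P$ has at least that many, and he treated the one point blow-up of
$\C P^2$ in the same way. Boyer \cite{Bo} and Boyer - Pati \cite{BP}
later extended these results to other contact manifolds.

Lerman builds one contact toric manifold for each member of a list of
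trapezoids, using Delzant's theorem \cite{D} and the classification of
contact toric manifolds \cite{L1}. The hard step is to see that these
manifolds are contactomorphic. It comes down to the existence of
symplectomorphisms between different Hirzebruch surfaces
\cite[Lemma~3]{K2}, which is derived from the classification of
Hamiltonian circle actions on 4-manifolds \cite{K1}. There are other
ways to get such symplectomorphisms; see \cite{Mc} and
\cite[Proposition~9.7.2]{MS}. One can deform the complex structure and
apply Moser's theorem (cf.\ \cite[\S 4]{FOOO}), and Pabiniak and Tolman
\cite{PT} use toric degenerations.

We avoid this step by never leaving $M$. If $x\in[0,a]$ and $u\in[0,b]$
are the height functions of the two spheres and $0\leq k<a/b$ is an
integer, then the $k$th torus is generated by $J=x+ku$ and by a function
$F$ which equals $b-u$ for small $J$ and $u$ for large $J$. Formula
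(\ref{eq-F}) defines $F$, and the only computation needed to see that
its flow is periodic is the two-line identity (\ref{eq-check}). The same
formula works for the blow-up. This gives Lerman's theorem, restated
below as Theorem~\ref{main}.

The ingredients have the following origins. That the trapezoids are
related by cutting and reflecting is implicit in the proof of
\cite[Lemma~3]{K2}, which Karshon credits to Tolman. It is explicit in
the proof of \cite[Lemma~2.8]{PT}, where it serves to count lattice
points. Turning over the reduced 2-sphere of a segment in a moment
polytope is the symmetric version of McDuff's method of probes; Abreu,
Borman and McDuff \cite[Proposition~6.2.1]{ABM} and Brendel \cite{Br}
use it to move Lagrangian tori. Our contribution is to use that rotation
to glue two moment maps into a new one. The lift of the actions to $P$
is standard pre-quantization \cite{Ko}, and the idea of telling the
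lifts apart by their moment cones is Lerman's
\cite[Proposition~3.10]{L2}. We include proofs of these last two steps
as well.

\section{Preliminaries}

Here we fix conventions and describe the manifolds. We write
$\bbT^n=\R^n/\Z^n$ and $S^1=\bbT^1$. The Hamiltonian vector field of a
function $f$ on a symplectic manifold $(M,\omega)$ is defined by
$\iota(X_f)\omega=-df$. If $\dim M=4$, we call $(f_1,f_2):M\to\R^2$ a
{\bf toric moment map} if $X_{f_1}$ and $X_{f_2}$ generate an effective
action of $\bbT^2$ which preserves $f_1$ and $f_2$. A convex polygon in
$\R^2$ is {\bf integral} if its vertices lie in $\Z^2$. The {\bf lattice
length} of a side with endpoints $\nu_1,\nu_2$ is then the greatest
common divisor of the entries of $\nu_1-\nu_2$.

When $[\omega]$ is integral, there is a principal $S^1$-bundle
$\pi:P\to M$ with a connection form $\alpha$ such that
$d\alpha=\pi^*\omega$, and $\alpha$ is a contact form \cite{BW}. We call
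$(P,\xi=\ker\alpha)$ the {\bf Boothby-Wang manifold} of $(M,\omega)$.
Everything below holds for any choice of such a connection. The group of
diffeomorphisms of $P$ preserving $\xi$ is denoted by $\Diff(P,\xi)$.

\begin{definition}
A {\bf contact toric 5-manifold} is a compact connected contact
5-manifold $(P,\xi=\ker\alpha)$ together with an effective action of
$\bbT^3$ preserving $\alpha$. Its {\bf $\alpha$-moment map}
$\Psi:P\to\R^3$ is given by $\langle\Psi,X\rangle=\alpha(X_P)$, where
$X_P$ is the vector field induced by $X\in\R^3$. Two such manifolds are
{\bf isomorphic} if there are a diffeomorphism $\varphi:P\to P'$ taking
$\xi$ to $\xi'$ and an automorphism $\gamma\in\GL(3,\Z)$ of $\bbT^3$
with $\varphi(g\cdot p)=\gamma(g)\cdot\varphi(p)$ for all $g$ and $p$.
\end{definition}

In particular, two toric actions on $(P,\xi)$ whose images in
$\Diff(P,\xi)$ are conjugate define isomorphic contact toric manifolds.

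\begin{remark}\label{rmk-max}
These images are maximal tori. Indeed, let a torus $K$ act effectively
on $P$ preserving $\xi$. After averaging we may assume that it preserves
$\alpha$. For $X,Y$ in its Lie algebra we then have
$d\alpha(X_P,Y_P)=-Y_P(\alpha(X_P))=0$. So the tangent space of an orbit
meets $\xi$ in an isotropic subspace, and orbits have dimension at most
$2+1$. An effective action of a torus on a connected manifold has a free
orbit, hence $\dim K\leq 3$.
\end{remark}

Give $\C$ the area form $dx\wedge d\theta$, where a point of $\C$ is
written as $\sqrt{x}\,e^{2\pi i\theta}$, and give $\C^n$ the product
form. Fix $m\in\{0,1\}$ and positive integers $a,b$ with $a>mb$.

\begin{definition}
The {\bf Hirzebruch surface} $M=M_m(a,b)$ is the symplectic quotient of
$$
\{(z,w)\in\C^2\times\C^2 \mid |z_0|^2+|z_1|^2+m|w_0|^2=a,\quad
|w_0|^2+|w_1|^2=b\}
$$
by the free action
$(\lambda,\mu)\cdot(z,w)=(\lambda z_0,\lambda z_1,\lambda^m\mu w_0,\mu w_1)$,
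where $|\lambda|=|\mu|=1$.
\end{definition}

For $m=0$ this is the product of spheres of areas $a$ and $b$. For $m=1$
it is the blow-up of $\C P^2$ in which a line has area $a$ and the
exceptional sphere has area $a-b$. In both cases the symplectic form
$\omega$ is integral. The functions $x=|z_0|^2$ and $u=|w_0|^2$ form a
toric moment map on $M$ with image
\begin{equation}\label{eq-image}
\{0\leq u\leq b,\quad 0\leq x\leq a-mu\}.
\end{equation}

Let $(S,\sigma)$ be the sphere of area $b$, that is, the symplectic
quotient of $\{|w_0|^2+|w_1|^2=b\}$ by the unit scalars. The functions
$$
u=|w_0|^2\qquad\text{and}\qquad v=\tfrac12|w_0+w_1|^2
$$
on $S$ are the heights along two perpendicular axes. Their Hamiltonian
flows are the rotations $\rho_t$ and $r_t$ about these axes, both of
period $1$. The half turn $r_{1/2}$ exchanges $w_0$ and $w_1$, so
\begin{equation}\label{eq-half}
u\circ r_{1/2}=b-u .
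\end{equation}

Finally let $N=\R\times S^1\times S$, with points $(x,\theta,y)$ and
symplectic form $\Omega=dx\wedge d\theta+\sigma$. At a point of $M$ with
$z_0z_1\neq0$ we can use $\lambda$ to make $z_1$ real and positive. What
remains is $z_0=\sqrt{x}\,e^{2\pi i\theta}$ and $y=[w]\in S$, and the
real coordinate $z_1$ contributes nothing to the symplectic form. We may
therefore identify
\begin{equation}\label{eq-chart}
\{0<x<a-mu\}\subset (M,\omega)\qquad\text{with}\qquad
\{0<x<a-mu\}\subset (N,\Omega).
\end{equation}

\section{Main theorem}

The following is \cite[Theorem~3.1]{L2}, together with the count
obtained in its proof.

\begin{theorem}[Lerman]\label{main}
Let $(P,\xi=\ker\alpha)$ be the Boothby-Wang manifold of $M_m(a,b)$. For
each integer $k$ with $m\leq k<a/b$ there is an effective action of
$\bbT^3$ on $P$ preserving $\alpha$, such that no two of the resulting
contact toric manifolds are isomorphic. Consequently $\Diff(P,\xi)$ has
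at least $\lceil a/b\rceil-m$ conjugacy classes of maximal tori.

In particular, for any $\ell>1$ there are $\ell$ pairwise non-isomorphic
compact connected contact toric manifolds with the same underlying
contact manifold.
\end{theorem}

For the last assertion take $m=0$, $a=\ell$ and $b=1$. We check in
Section~\ref{sec-S2S3} that $P$ is then $S^2\times S^3$.

Here is the reason the theorem holds. Shear the polygon
(\ref{eq-image}) by using $J=x+ku$ as the horizontal coordinate. Since
$kb<a$, some vertical lines pass between the left and right sides
without touching them. Over such a line the reduced space of $J$ is the
round sphere $S$, and a rotation of $S$ carries $u$ to $b-u$. If we
perform this rotation gradually as $J$ varies, the left part of the
polygon is turned upside down while the right part stays in place
(Figure~\ref{fig}). The side lengths of the new polygon remember $k$.

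\begin{figure}[ht]
\setlength{\unitlength}{1pt}
\begin{picture}(290,64)(0,-14)
\put(0,0){\line(1,0){84}}
\put(36,36){\line(1,0){84}}
\put(0,0){\line(1,1){36}}
\put(84,0){\line(1,1){36}}
\multiput(60,1)(0,6){6}{\line(0,1){3}}
\put(42,-8){\makebox(0,0){\small $a$}}
\put(78,44){\makebox(0,0){\small $a$}}
\put(130,18){\vector(1,0){28}}
\put(206,0){\line(1,0){48}}
\put(170,36){\line(1,0){120}}
\put(206,0){\line(-1,1){36}}
\put(254,0){\line(1,1){36}}
\multiput(230,1)(0,6){6}{\line(0,1){3}}
\put(230,-8){\makebox(0,0){\small $a-kb$}}
\put(230,44){\makebox(0,0){\small $a+kb$}}
\end{picture}
\caption{The images of $(J,u)$ and of $(J,F)$ for $m=0$.}
\label{fig}
\end{figure}

\subsection{Turning over half of a moment polygon}

\begin{proposition}\label{prop-flip}
For each integer $k$ with $m\leq k<a/b$ there is a toric moment map
$(J,F)$ on $M=M_m(a,b)$ whose image is the trapezoid $\Delta_k$ with
vertices
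$$
(kb,0),\qquad (a,0),\qquad (a+(k-m)b,\,b),\qquad (0,b).
$$
\end{proposition}

\begin{proof}
Pick numbers $kb<s_0<s_1<a$ and a smooth function $\chi:\R\to\R$ which
equals $\frac12$ on $(-\infty,s_0]$ and $0$ on $[s_1,\infty)$. Define
$A,B:N\to N$ by
\begin{align*}
A(x,\theta,y)&=\bigl(x+ku(y),\ \theta,\ \rho_{-k\theta}(y)\bigr),\\
B(x,\theta,y)&=\bigl(x,\ \theta+\chi'(x)v(y),\ r_{\chi(x)}(y)\bigr).
\end{align*}
These are diffeomorphisms: to invert them, change the signs of $k$ and
$\chi$. Let $\phi$ and $\psi$ be longitudes about the two axes of $S$,
so that $\rho_t$ adds $t$ to $\phi$, $r_t$ adds $t$ to $\psi$, and
$\sigma=du\wedge d\phi=dv\wedge d\psi$ away from the respective poles.
Then
\begin{equation}\label{eq-check}
\begin{aligned}
A^*\Omega&=d(x+ku)\wedge d\theta+du\wedge d(\phi-k\theta)=\Omega,\\
B^*\Omega&=dx\wedge d(\theta+\chi'(x)v)+dv\wedge d(\psi+\chi(x))=\Omega
\end{aligned}
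\end{equation}
on a dense set, and hence everywhere.

Put $J=x+ku$ and cover $M$ by the open sets
$$
U_-=\{J<s_0\},\qquad U=\{kb<J<a\},\qquad U_+=\{J>s_1\}.
$$
Since $0\leq u\leq b$ and $k\geq m$, the inequalities $kb<x+ku<a$ imply
$0<x<a-mu$, both in $M$ and in $N$. So (\ref{eq-chart}) identifies $U$
with all of $\{kb<x+ku<a\}\subset N$. Therefore
$$
B\circ A:\ U\to (kb,a)\times S^1\times S
$$
is a symplectomorphism, and $x\circ B\circ A=J$. Define
\begin{equation}\label{eq-F}
F=\begin{cases}
b-u & \text{on } U_-,\\
u\circ B\circ A=u\bigl(r_{\chi(J)}\,\rho_{-k\theta}(y)\bigr)
    & \text{on } U,\\
u & \text{on } U_+ .
\end{cases}
\end{equation}
The sets $U_-$ and $U_+$ are disjoint. We have $\chi(J)=\frac12$ on
$U_-$ and $\chi(J)=0$ on $U_+$, and $\rho_t$ preserves $u$. By
(\ref{eq-half}) the three formulas agree on overlaps, so $F$ is a smooth
function on $M$.

On $U$ the pair $(J,F)$ is a toric moment map, because $(x,u)$ is one on
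$(kb,a)\times S^1\times S$. It is also a toric moment map on $U_\pm$:
these sets are invariant under the original action of $\bbT^2$, and on
them $(J,F)$ differs from $(x,u)$ by an element of $\GL(2,\Z)$ and a
translation. Thus the flows of $X_J$ and $X_F$ preserve each of the
three sets, and on each they commute, are 1-periodic and preserve $J$
and $F$. They therefore define an action of $\bbT^2$ on $M$, which is
effective since it is effective on $U$.

It remains to find the image. By (\ref{eq-image}) the image of $(J,u)$
is
$$
\{0\leq u\leq b,\quad ku\leq J\leq a+(k-m)u\}.
$$
Where $J\leq kb$ the upper bound on $J$ is automatic and $F=b-u$. Where
$J\geq a$ the lower bound on $J$ is automatic and $F=u$. On each level
of $J$ in between, $F$ takes all values in $[0,b]$. Hence the image of
$(J,F)$ is
\[
\{0\leq F\leq b,\quad k(b-F)\leq J\leq a+(k-m)F\}=\Delta_k .\qedhere
\]
\end{proof}

\subsection{Passing to the circle bundle}

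\begin{lemma}\label{lem-lift}
Let $(P,\ker\alpha)$ be the Boothby-Wang manifold of a compact connected
integral symplectic 4-manifold $M$.
\begin{enumerate}
\item A toric moment map $(f_1,f_2)$ on $M$ whose image is an integral
polygon $\Delta$ makes $P$ a contact toric manifold with $\alpha$-moment
map $\Psi=(\pi^*f_1,\pi^*f_2,1)$.
\item If two such maps, with images $\Delta$ and $\Delta'$, give
isomorphic contact toric manifolds, then the sides of $\Delta$ and
$\Delta'$ have the same lattice lengths, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R$ generate the principal circle action, and let $V_i$ be the
sum of $(\pi^*f_i)R$ and the horizontal lift of $X_{f_i}$. Then
$[V_i,R]=0$, $\alpha(V_i)=\pi^*f_i$ and
$L_{V_i}\alpha=\pi^*(df_i+\iota(X_{f_i})\omega)=0$. The bracket
$[V_1,V_2]$ vanishes, since it projects to $[X_{f_1},X_{f_2}]=0$ and
$\alpha([V_1,V_2])=\pi^*(X_{f_1}f_2)=0$.

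The time one map of $V_i$ covers the identity and commutes with the
circle action, so it rotates the fibers by a function $g:M\to S^1$. It
preserves $\alpha$, so $g$ is constant. Over a point where $f_i$ is
minimal, $V_i=(\min f_i)R$. As $\Delta$ is integral, $\min f_i\in\Z$,
and so $g=0$. Thus $V_1,V_2,R$ generate an action of $\bbT^3$ with
$\alpha$-moment map $\Psi$. It is effective because $\bbT^2$ acts
effectively on $M$ and the third circle acts freely on the fibers.

(2) Let $(\varphi,\gamma)$ be an isomorphism. Then
$\varphi^*\alpha=h\alpha$ for a nowhere zero function $h$, which has
constant sign. Evaluating on $X_P$ gives
$\langle\Psi'\circ\varphi,\gamma X\rangle=h\langle\Psi,X\rangle$ for all
$X\in\R^3$. Hence one of the two matrices $\pm\gamma^{T}\in\GL(3,\Z)$
maps the cone over $\Delta'\times\{1\}$ onto the cone over
$\Delta\times\{1\}$. The primitive lattice vectors on the edges of such
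a cone are the vectors $(\nu,1)$ with $\nu$ a vertex of the polygon. So
this matrix maps the vertices of $\Delta'\times\{1\}$ bijectively to
those of $\Delta\times\{1\}$, and sides to sides. Finally, $\GL(3,\Z)$
preserves the greatest common divisor of the entries of a vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{prop-flip} and Lemma~\ref{lem-lift}(1) give an action
of $\bbT^3$ on $(P,\alpha)$ for each $k$. The sides of $\Delta_k$ have
lattice lengths
$$
b,\qquad b,\qquad a-kb,\qquad a+(k-m)b .
$$
If we discard two entries equal to $b$, the smaller of the remaining two
is $a-kb$, which determines $k$. By Lemma~\ref{lem-lift}(2) the actions
are pairwise non-isomorphic. Their images in $\Diff(P,\xi)$ are
therefore pairwise non-conjugate, and they are maximal tori by
Remark~\ref{rmk-max}.
\end{proof}

\begin{remark}
The integral affine map $(J,F)\mapsto(J-k(b-F),\,b-F)$ takes $\Delta_k$
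to the trapezoid denoted $\Delta(a-\frac m2 b,\,b,\,2k-m)$ in \cite{L2}.
So every integral trapezoid considered there occurs among the
$\Delta_k$. Our contact manifolds are the ones denoted
$P(a-\frac m2 b,b,m)$ in \cite{L2}; as noted there, they are fillable
and Sasakian.
\end{remark}

\section{Examples on $S^2\times S^3$}\label{sec-S2S3}

Wang and Ziller \cite[(2.3)]{WZ} showed, using Smale's classification of
simply connected spin 5-manifolds, that the Boothby-Wang manifold of
$M_0(a,b)$ is diffeomorphic to $S^2\times S^3$ whenever $a$ and $b$ are
relatively prime. The case $b=1$ already gives arbitrarily many tori,
and it can be done by hand.

\begin{proposition}
The Boothby-Wang manifold $P$ of $M_0(\ell,1)$ is diffeomorphic to
$S^2\times S^3$. Hence for every $\ell$ there is a contact structure on
$S^2\times S^3$ whose contactomorphism group contains $\ell$ pairwise
non-conjugate maximal tori of dimension $3$.
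\end{proposition}

\begin{proof}
A circle bundle is determined by its Euler class. So, up to the
orientation of the fibers, $P$ is associated to the product of Hopf
bundles $S^3\times S^3\to S^2\times S^2$ by the character
$(\lambda,\mu)\mapsto\lambda^\ell\mu$. In other words, $P$ is the
quotient of $S^3\times S^3$ by the circle action
$\lambda\cdot(z,w)=(\lambda z,\lambda^{-\ell}w)$. View $w$ as the unit
quaternion $w_0+w_1j$, and let $q(z)$ be the quaternion
$\bar z_0^{\,\ell}+\bar z_1^{\,\ell}j$ divided by its norm. Then
$q(\lambda z)=\lambda^{-\ell}q(z)$. Therefore the diffeomorphism
$(z,w)\mapsto(z,q(z)^{-1}w)$ of $S^3\times S^3$ turns our circle action
into the Hopf action on the first factor, whose quotient is
$S^2\times S^3$. The second claim follows from Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{FOOO}

\bibitem[ABM]{ABM} M. Abreu, M.S. Borman and D. McDuff, Displacing
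Lagrangian toric fibers by extended probes, {\tt arXiv:1203.1074}.

\bibitem[BW]{BW} W.M. Boothby and H.C. Wang, On contact manifolds,
{\em Ann.\ of Math.\ (2)} {\bf 68} (1958), 721--734.

\bibitem[Bo]{Bo} C.P. Boyer, Maximal tori in contactomorphism groups,
{\tt arXiv:1003.1903}.

\bibitem[BP]{BP} C.P. Boyer and J. Pati, On the equivalence problem for
toric contact structures on $S^3$-bundles over $S^2$,
{\tt arXiv:1204.2209}.

\bibitem[Br]{Br} J. Brendel, Hamiltonian classification of toric fibres
and symmetric probes, {\tt arXiv:2302.00334}.

\bibitem[D]{D} T. Delzant, Hamiltoniens p\'eriodiques et images convexes
de l'application moment, {\em Bull.\ Soc.\ Math.\ France} {\bf 116}
(1988), 315--339.

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Toric
degeneration and non-displaceable Lagrangian tori in $S^2\times S^2$,
{\tt arXiv:1002.1660}.

\bibitem[K1]{K1} Y. Karshon, Periodic Hamiltonian flows on
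four-dimensional manifolds, {\em Mem.\ Amer.\ Math.\ Soc.} {\bf 141}
(1999), no.\ 672.

\bibitem[K2]{K2} Y. Karshon, Maximal tori in the symplectomorphism
groups of Hirzebruch surfaces, {\em Math.\ Res.\ Lett.} {\bf 10} (2003),
125--132; {\tt arXiv:math/0204347}.

\bibitem[Ko]{Ko} B. Kostant, Quantization and unitary representations,
in {\em Lecture Notes in Math.} {\bf 170}, Springer, 1970, 87--208.

\bibitem[L1]{L1} E. Lerman, Contact toric manifolds, {\em J.\ Symplectic
Geom.} {\bf 1} (2003), 785--828.

\bibitem[L2]{L2} E. Lerman, Maximal tori in the contactomorphism groups
of circle bundles over Hirzebruch surfaces, {\em Math.\ Res.\ Lett.}
{\bf 10} (2003), 133--144; {\tt arXiv:math/0204334}.

\bibitem[Mc]{Mc} D. McDuff, Examples of symplectic structures,
{\em Invent.\ Math.} {\bf 89} (1987), 13--36.

\bibitem[MS]{MS} D. McDuff and D. Salamon, {\em $J$-holomorphic curves
and symplectic topology}, Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ {\bf 52},
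2004.

\bibitem[PT]{PT} M. Pabiniak and S. Tolman, Symplectic cohomological
rigidity via toric degenerations, {\tt arXiv:2002.12434}.

\bibitem[WZ]{WZ} M.Y. Wang and W. Ziller, Einstein metrics on principal
torus bundles, {\em J.\ Differential Geom.} {\bf 31} (1990), 215--248.

\end{thebibliography}
\end{document}
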